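\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\nb}{\mathcal N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\imp}{\Rightarrow}

\title{A short proof that $\sigma$--compactness of the Morse boundary is equivalent to the Morse local-to-global property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbott and Zbinden proved that six conditions on a finitely generated group are equivalent, among them the Morse local-to-global property and $\sigma$--compactness of the Morse boundary. We give a short, self-contained proof of the full theorem. It passes through a seventh condition: a single sublinear function bounds, up to an additive constant, how far a curve of a given length can detour around a point of a Morse geodesic. The local-to-global property follows from this condition by one induction on length.
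\end{abstract}

\section{Introduction}

In a hyperbolic space, every quasi-geodesic is Morse, and being a quasi-geodesic can be checked locally. General groups may retain parts of this picture. The Morse boundary of Cordes \cite{Cor} records the directions in which the Morse property survives. The Morse local-to-global (MLTG) property of Russell, Spriano and Tran \cite{RST} asks that these directions can still be recognized locally. He, Spriano and Zbinden showed that MLTG groups have strongly $\sigma$--compact Morse boundary and asked about the converse \cite{HSZ}. Abbott and Zbinden answered their question with the following theorem, which we reprove.

\begin{thm}[{\cite[Theorem~1.1]{AZ}}]\label{thm:main}
Let $G$ be a group with finite generating set $S$, and let $X=\mathrm{Cay}(G,S)$. The following conditions are equivalent.
\begin{enumerate}[(1)]
\item The Morse boundary of $G$ is strongly $\sigma$--compact.
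\item The general IPSC condition fails for $G$.
\item $G$ has the geodesic MLTG property.
\item $G$ has the MLTG property.
\item The Morse boundary of $G$ is $\sigma$--compact.
\item For each Morse gauge $M$ there are a Morse gauge $M'$ and a regular language $L_M$ of $M'$--Morse geodesic words that contains every $M$--Morse geodesic word.
\end{enumerate}
\end{thm}

All terms have the same meaning as in \cite{AZ}. They are recalled in Section~\ref{sec:prelim} and, for (2), in Section~\ref{sec:ipsc}.

Before \cite{AZ}, the implication (4)$\imp$(6) was known from \cite{CRSZ}, and (6)$\imp$(1) from \cite{HSZ}. The implication (5)$\imp$(4) was known for $C'(1/9)$ groups \cite{Zbi,HSZ} and for groups with the weak MLTG property \cite{DSZ}. Abbott and Zbinden prove it in general along the route (5)$\imp$(1)$\imp$(2)$\imp$(3)$\imp$(4). Their first step joins arbitrary geodesics into a quasi-geodesic ray, using auxiliary Morse and non-Morse connecting segments. The next two steps carry small-cancellation arguments over to arbitrary groups, using the contraction criterion of \cite{ACGH}.

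We take a different route. Call a path \emph{$\rho$--thin} if each of its subsegments lies within $\rho(\abs q)$ of every curve $q$ with the same endpoints, where $\abs q$ is the length of $q$. A quasi-geodesic is Morse exactly when it is $\rho$--thin for a sublinear $\rho$ (Lemma~\ref{lem:thin}). We add one condition to the list.

\begin{enumerate}[(1)]\setcounter{enumi}{6}
\item There is a sublinear function $\kappa$ such that, for each Morse gauge $M$, all $M$--Morse geodesics in $X$ are $(\kappa+C)$--thin for some constant $C=C(M)$.
\end{enumerate}
We call such a $\kappa$ a \emph{universal thinness function}. Two observations make the proof short.

The first gives (7)$\imp$(4) directly. Extending a Morse path by one step worsens its gauge, but under (7) this only affects the additive constant $C$. On long subsegments an extra term $\sqrt{\abs q}$ absorbs this constant, while short subsegments are controlled by the local hypothesis. So the losses do not accumulate. This induction replaces the chain (1)$\imp$(2)$\imp$(3)$\imp$(4).

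The second gives (5)$\imp$(7). If a curve makes a large detour around a point $z$ of a geodesic, then \emph{both} sides of $z$ fail to be thin. When assembling such geodesics into a ray, we may therefore keep whichever side does not backtrack. No connecting segments are needed, and neither hyperbolic groups nor groups with empty Morse boundary require separate treatment.

\subsection{Relation to earlier arguments}

Thinness is a variant of middle recurrence \cite{DMS,ADT} and of superlinear divergence \cite{ACGH}, and Lemma~\ref{lem:thin} is a reformulation of those criteria. Its hyperbolic prototype is \cite[III.H.1.6--1.7]{BH}. The ideas of concatenating segments of rapidly growing length, and of choosing the better of two directions along a Morse geodesic, come from \cite[Section~3.5]{AZ}. Lengthening a path step by step while restoring its constants is also the scheme of \cite[Section~3.4]{AZ} and \cite[Lemma~3.1]{DSZ}. The arguments of Section~\ref{sec:regular} are due to \cite{CRSZ,NS,HSZ}. We include proofs of everything we use. The construction in \cite[Section~4]{AZ} of an MLTG group that is not acylindrically hyperbolic is a separate application of Theorem~\ref{thm:main}, and we do not revisit it.

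\paragraph{Outline.}
Section~\ref{sec:prelim} contains the definitions and two standard lemmas. Section~\ref{sec:circle} proves Theorem~\ref{thm:main}. The equivalence of $\sigma$--compactness and the MLTG property rests mainly on Sections~\ref{sec:universal} and~\ref{sec:mltg}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X=\mathrm{Cay}(G,S)$ has edges of length $1$, and $\nb_D(Y)=\{x: d(x,Y)\le D\}$. A \emph{path} is any map $p$ from an interval to $X$, not necessarily continuous. It is a \emph{segment} if the interval is compact, and then $p^-,p^+$ are its endpoints. We write $p[s,u]$ for a restriction of $p$ and $[x,y]$ for a geodesic from $x$ to $y$. A \emph{curve} is a continuous segment $q$ of finite length $\abs q$. For $Q\ge1$, a path $p$ is a \emph{$Q$--quasi-geodesic} if
\[
\frac{u-s}{Q}-Q\le d(p(s),p(u))\le Q(u-s)+Q\qquad\text{for all }s\le u .
\]
A function $\rho\colon[0,\infty)\to[0,\infty)$ is \emph{sublinear} if it is non-decreasing and $\rho(t)/t\to0$ as $t\to\infty$.

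\subsection{The Morse local-to-global property}

A \emph{Morse gauge} is a continuous non-decreasing function $M\colon[1,\infty)\to[0,\infty)$. A quasi-geodesic $p$ is \emph{$M$--Morse} if every $K$--quasi-geodesic joining $p(s)$ and $p(u)$ lies in $\nb_{M(K)}(p[s,u])$, for all $K\ge 1$ and $s\le u$. Thus $p$ is $M$--Morse if and only if all its subsegments are. To produce a gauge, it is enough to find a bound for each integer $K$. A path $p$ has a property \emph{$L$--locally} if $p[s,u]$ has it whenever $u-s\le L$.

\begin{defn}
The group $G$ has the \emph{MLTG property} if for all $M$ and $Q$ there are $L$, $M'$ and $Q'$ such that each path in $X$ that is $L$--locally an $M$--Morse $Q$--quasi-geodesic is an $M'$--Morse $Q'$--quasi-geodesic. It has the \emph{geodesic MLTG property} if for all $M$ there are $L$ and $M'$ such that each $L$--locally $M$--Morse geodesic is $M'$--Morse.
\end{defn}

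The next two lemmas are standard; compare \cite[Section~2]{DSZ} and \cite[Section~2]{HSZ}.

\begin{lem}\label{lem:reverse}
For all $Q$ and $D$ there is $D'$ with the following property. Let $p$ and $\lambda$ be $Q$--quasi-geodesic segments whose corresponding endpoints are within $D$. If $p\subseteq\nb_D(\lambda)$, then $\lambda\subseteq\nb_{D'}(p)$.
\end{lem}

\begin{proof}
Cut $\lambda$ at an arbitrary point $y$ into $\lambda_1$ and $\lambda_2$. The path $p$ starts in $\nb_D(\lambda_1)$, ends in $\nb_D(\lambda_2)$ and stays in their union. Moving along $p$ in parameter steps of at most $1$, we find points $x_i\in p\cap\nb_D(\lambda_i)$ with $d(x_1,x_2)\le2Q$. So $y$ lies on a subsegment of $\lambda$ with endpoints within $D+1$ of $x_1$ and $x_2$. Its diameter is bounded in terms of $Q$ and $D$.
\end{proof}

\begin{lem}\label{lem:stable}
For all $M$ and $Q$ there are $M'$ and $D$ with the following property. Let $p$ and $p'$ be $Q$--quasi-geodesic segments whose corresponding endpoints are within $Q$. If $p$ is $M$--Morse, then $p'$ is $M'$--Morse and at Hausdorff distance at most $D$ from $p$.
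\end{lem}

\begin{proof}
Adding a jump at each end makes $p'$ a quasi-geodesic from $p^-$ to $p^+$, with constant depending only on $Q$. The Morse property and Lemma~\ref{lem:reverse} then give $D$. Now let $\lambda$ be a $K$--quasi-geodesic with the same endpoints as $p'[s,u]$. These endpoints are within $D+1$ of the endpoints of a subsegment of $p$, possibly traversed backwards. By the first part, both $\lambda$ and $p'[s,u]$ are at bounded Hausdorff distance from that subsegment, with a bound depending only on $M$, $Q$ and $K$. This gives $M'$.
\end{proof}

\subsection{The Morse boundary}

As in \cite{AZ}, we use the formulation of the two compactness conditions in terms of gauges. Its relation to the topology of the boundary is explained in \cite[Section~2.1]{HSZ}.

\begin{defn}
The Morse boundary of $G$ is \emph{$\sigma$--compact} if there are Morse gauges $M_1,M_2,\dots$ such that each Morse geodesic ray in $X$ is $M_n$--Morse for some $n$. It is \emph{strongly $\sigma$--compact} if the gauges can be chosen so that, for each Morse gauge $M$, a single $n$ works for all $M$--Morse geodesic rays.
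\end{defn}

By taking maxima, one may always assume that the sequence $(M_n)_n$ is increasing.

\section{The equivalences}\label{sec:circle}

We prove Theorem~\ref{thm:main} by showing
\[
(5)\imp(7)\imp(4)\imp(3)\imp(6)\imp(1)\imp(5)
\qquad\text{and}\qquad
(7)\imp(2)\imp(1).
\]
The implications (4)$\imp$(3) and (1)$\imp$(5) hold by definition. We prove (5)$\imp$(7) in Section~\ref{sec:universal}, (7)$\imp$(4) in Section~\ref{sec:mltg}, (3)$\imp$(6)$\imp$(1) in Section~\ref{sec:regular}, and (7)$\imp$(2)$\imp$(1) in Section~\ref{sec:ipsc}.

\subsection{Definition of thinness}

\begin{defn}[Thin path]
A path $p$ is \emph{$\rho$--thin} if $d(p(t),q)\le\rho(\abs q)$ whenever $s\le t\le u$ and $q$ is a curve from $p(s)$ to $p(u)$.
\end{defn}

\begin{lem}[Thin versus Morse]\label{lem:thin}
Let $Q\ge1$.
\begin{enumerate}[(a)]
\item For each Morse gauge $M$ there is a sublinear $\rho$ such that all $M$--Morse $Q$--quasi-geodesics are $\rho$--thin.
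\item For each sublinear $\rho$ there is a Morse gauge $M$ such that all $\rho$--thin $Q$--quasi-geodesics are $M$--Morse.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $p$ be an $M$--Morse $Q$--quasi-geodesic, let $q$ be a curve from $p(s)$ to $p(u)$, and let $K\ge1$. Shorten every edge that meets $q$ to length $1/K$, and let $\lambda$ be a geodesic from $p(s)$ to $p(u)$ in the new metric. The two metrics are $K$--bi-Lipschitz, so $\lambda$ is a $K$--quasi-geodesic in $X$. By Lemma~\ref{lem:stable}, $p[s,u]\subseteq\nb_{D_K}(\lambda)$, where $D_K$ depends only on $M$, $Q$ and $K$. The new length of $\lambda$ is at most $\abs q/K$, so $\lambda$ travels at most this far outside the shortened edges. Hence $\lambda\subseteq\nb_{\abs q/K+1}(q)$, and we can take $\rho(t)=\inf_{K}(t/K+D_K+1)$.

(b) Let $p$ be a $\rho$--thin $Q$--quasi-geodesic, and let $\lambda$ be a $K$--quasi-geodesic from $p(s)$ to $p(u)$. By Lemma~\ref{lem:reverse}, it suffices to bound the finite number $R=\sup_{s\le t\le u}d(p(t),\lambda)$ in terms of $\rho$, $Q$ and $K$. Choose $z=p(t)$, with $s\le t\le u$, such that $d(z,\lambda)\ge R-1$. Put
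\[
T=Q(2R+Q+1),\qquad s'=\max\{s,t-T\},\qquad u'=\min\{u,t+T\}.
\]
If $s'\ne s$, then $d(p(s'),z)\ge 2R+1$, and we join $p(s')$ to $\lambda$ by a geodesic of length at most $R+1$. If $s'=s$, we use the trivial geodesic. Do the same at $p(u')$. Both geodesics stay at distance at least $R-1$ from $z$, and their feet on $\lambda$ are at most $2R+2+2QT+Q$ apart. Connect the feet by following $\lambda$ in parameter steps of at most $1$, interpolating with geodesics of length at most $2K$. This gives a curve $q$ from $p(s')$ to $p(u')$ with $d(z,q)\ge R-1-K$ and $\abs q\le A(R+1)$, where $A$ depends only on $Q$ and $K$. Therefore $R-1-K\le\rho(A(R+1))$, which bounds $R$.
\end{proof}

\subsection{$\sigma$--compact Morse boundary implies universal thinness}\label{sec:universal}

In this subsection we prove (5)$\imp$(7).

\begin{thm}\label{thm:universal}
If the Morse boundary of $G$ is $\sigma$--compact, then there is a universal thinness function.
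\end{thm}

The hypothesis concerns rays, so we need a way to place segments along a ray. The following lemma does this, and we prove it after deducing the theorem. A point on a geodesic segment cuts it into two subsegments, which we call its \emph{arms} and orient away from that point.

\begin{lem}\label{lem:ray}
Let $(\gamma_n)_n$ be $M$--Morse geodesic segments, cut at points $z_n$ so that the lengths of both arms tend to infinity. Then there are a Morse geodesic ray $\xi$ and a constant $D$ such that, for infinitely many $n$, a translate of an arm of $\gamma_n$ lies in $\nb_D(\xi)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By $\sigma$--compactness and Lemma~\ref{lem:thin}(a), there are sublinear functions $\rho_1,\rho_2,\dots$ such that each Morse geodesic ray is $\rho_j$--thin for some $j$. Choose $C_j\ge0$ with $\rho_j(t)\le t/j+C_j$ for all $t$, and set
\[
\kappa_0(t)=\sup_j\,\max\{\rho_j(t)-C_j,\,0\}.
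\]
For every $j$ we have $\kappa_0(t)\le\max\{\rho_1(t),\dots,\rho_j(t),t/j\}$, so $\kappa_0$ is sublinear. Each Morse geodesic ray is $(\kappa_0+C)$--thin for some $C$.

We show that $\kappa(t)=2\kappa_0(3t)$ is universal. If it is not, then for some gauge $M$ there are $M$--Morse geodesic segments $\gamma_n$, points $z_n\in\gamma_n$ and curves $q_n$ from $\gamma_n^-$ to $\gamma_n^+$ with
\begin{equation}\label{eq:detour}
R_n:=d(z_n,q_n)>2\kappa_0(3\abs{q_n})+n. \tag{$*$}
\end{equation}
Both arms of $\gamma_n$ at $z_n$ have length at least $R_n>n$. Let $\xi$ and $D$ be given by Lemma~\ref{lem:ray}, and choose $C$ so that $\xi$ is $(\kappa_0+C)$--thin.

Take $n\ge2D$ such that, after translating, an arm $a$ of $\gamma_n$ lies in $\nb_D(\xi)$. Let $y\in a$ be the point at distance $R_n/2$ from $z_n$. The other arm and $q_n$ together form a curve joining the endpoints of $a$. This curve has length at most $2\abs{q_n}$ and distance at least $R_n/2$ from $y$. Extend it at each end by a geodesic of length at most $D$ to a curve $q$ with endpoints on $\xi$. Since $\abs{q_n}\ge R_n\ge 2D$, we have $\abs q\le3\abs{q_n}$. By Lemma~\ref{lem:stable}, $y$ is within $D'$ of the subsegment of $\xi$ between the endpoints of $q$, where $D'$ does not depend on $n$. Hence
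\[
R_n/2-D\le d(y,q)\le D'+\kappa_0(3\abs{q_n})+C .
\]
With \eqref{eq:detour}, this gives $n<2(C+D+D')$. That is impossible for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ray}]
Trimming $\gamma_n$ and moving $z_n$ by less than $1$, we may assume that $\gamma_n^\pm$ and $z_n$ are vertices. This costs at most $1$ in the constant $D$. Put $\delta=2M(3)$.

\begin{claim}\label{claim:turn}
If $\alpha$ is a geodesic segment ending at $z=z_n$, then one arm $a$ of $\gamma_n$ satisfies
\[
d(x,z)+d(z,y)\le3d(x,y)+2\delta\qquad\text{for all $x\in\alpha$ and $y\in a$.}
\]
\end{claim}

\begin{claimproof}
Let $a,b$ be the arms, and let $x_a,x_b$ be points of $\alpha$ closest to $a^+,b^+$. Name the arms so that $x_a$ lies between $z$ and $x_b$. For $x\in\alpha$ and $v\in[x_a,a^+]$ we have $d(x_a,v)\le d(x,v)$, and hence $d(x,x_a)+d(x_a,v)\le3d(x,v)$. So following $\alpha$ from $z$ to $x_a$ and then $[x_a,a^+]$ gives a $3$--quasi-geodesic with the same endpoints as $a$. The same holds for $b$. Both quasi-geodesics pass through $x_a$, so $x_a$ is within $M(3)$ of a point of $a$ and of a point of $b$. As $z$ lies between these two points on $\gamma_n$, it is within $M(3)$ of one of them. Thus $d(z,x_a)\le\delta$, and $d(a^+,\alpha)\ge\abs a-\delta$.

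For $x\in\alpha$ and $y\in a$, it follows that $d(x,y)\ge\abs a-\delta-d(y,a^+)=d(z,y)-\delta$. Combine this with $d(x,z)\le d(x,y)+d(z,y)$.
\end{claimproof}

We now choose translates $a_1,a_2,\dots$ of arms of distinct $\gamma_n$, and write $T_k=\abs{a_1}+\dots+\abs{a_k}$. Let $a_1$ be any non-trivial arm. Given $a_k$, take a new $n$ for which both arms of $\gamma_n$ have length at least $9T_k$. Translate $\gamma_n$ so that $z_n=a_k^+$, and let $a_{k+1}$ be the arm given by Claim~\ref{claim:turn} for $\alpha=a_k$. Then $T_{k+1}\ge10T_k$. Let $\eta\colon[0,\infty)\to X$ be the concatenation of the $a_k$, parametrized by arc length.

\begin{claim}\label{claim:qg}
For all $s\le u$ we have $(u-s)/5-\delta\le d(\eta(s),\eta(u))\le u-s$.
\end{claim}

\begin{claimproof}
Only the lower bound needs proof. If $T_{k-1}<T_k$ are the last two of the numbers $T_j$ in $(s,u)$, then $T_{k-1}-s\le T_{k-1}\le(u-T_{k-1})/9$. So in all cases, after deleting at most its first tenth, $\eta[s,u]$ lies in two consecutive arms. By Claim~\ref{claim:turn},
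\[
d(\eta(s),\eta(u))\ge\frac13\Big(\frac9{10}(u-s)-2\delta\Big)-\frac{u-s}{10}\ge\frac{u-s}5-\delta.\qedhere
\]
\end{claimproof}

\begin{claim}
The quasi-geodesic $\eta$ is Morse.
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem:thin}(a), all the $a_k$ are $\rho$--thin for one sublinear $\rho$. Let $s\le t\le u$, and let $q$ be a curve from $\eta(s)$ to $\eta(u)$. Put
\[
r=\rho(6\abs q+5\delta)\qquad\text{and}\qquad w=5(r+\delta)+1 .
\]
By Claim~\ref{claim:qg}, $u-s\le5\abs q+5\delta$, and points of $\eta$ whose parameters differ by at least $w$ are more than $r$ apart. Since $w$ is a sublinear function of $\abs q$, by Lemma~\ref{lem:thin}(b) it suffices to show that $d(\eta(t),q)\le5w$.

This is clear if $u\le t+5w$, so assume $u>t+5w$. As $T_{k+1}\ge10T_k$, the interval $[t+w,t+5w]$ contains at most one $T_k$. Hence, for $m=t+2w$ or $m=t+4w$, the segment $\eta[m-w,m+w]$ lies in a single arm. Its endpoints are joined by the curve made up of $\eta[s,m-w]$, $q$ and $\eta[m+w,u]$. This curve has length at most $6\abs q+5\delta$, so it comes within $r$ of $\eta(m)$. The two pieces of $\eta$ do not, so $q$ does. Therefore $d(\eta(t),q)\le4w+r\le5w$.
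\end{claimproof}

By Lemma~\ref{lem:stable}, the geodesics $[\eta(0),\eta(T_k)]$ have a common Morse gauge and lie at Hausdorff distance at most $D$ from $\eta[0,T_k]$, with $D$ independent of $k$. Since $X$ is locally finite, a subsequence of them converges to a geodesic ray $\xi$. Each initial segment of $\xi$ is shared by all but finitely many terms of the subsequence. So $\xi$ is Morse and $\eta\subseteq\nb_D(\xi)$.
\end{proof}

\subsection{Universal thinness implies MLTG}\label{sec:mltg}

Next we prove (7)$\imp$(4).

\begin{thm}\label{thm:mltg}
If there is a universal thinness function $\kappa$, then $G$ has the MLTG property.
\end{thm}

\begin{proof}
Fix $M$ and $Q$, and let $\rho$ be given by Lemma~\ref{lem:thin}(a). Call a path \emph{good} if it is a $\tau$--thin $2Q$--quasi-geodesic, where
\[
\tau(t)=\rho(t)+\kappa(t)+\sqrt t .
\]
By Lemma~\ref{lem:thin}(b), good paths have a common Morse gauge. So Lemma~\ref{lem:stable} gives a gauge $N$ and a constant $D_0$ with the following property: a geodesic whose endpoints are within $2Q$ of those of a good segment is $N$--Morse and contains that segment in its $D_0$--neighbourhood. Choose $C\ge0$ so that $N$--Morse geodesics are $(\kappa+C)$--thin, and put
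\[
D=D_0+2Q,\qquad L=2Q\big(2Q+2D+(C+D)^2\big).
\]

Let $p$ be $L$--locally an $M$--Morse $Q$--quasi-geodesic. It suffices to show that $p$ is good. Certainly $p$ is $L$--locally good. We assume that $p$ is $k$--locally good for some $k\ge L$, and show that it is $(k+1)$--locally good. For this, we must check the quasi-geodesic inequalities and the thinness inequality for the pairs $s<u$ with $k<u-s\le k+1$.

For such a pair, $p[s,u-1]$ is good and $p[u-1,u]$ has diameter at most $2Q$. Hence the geodesic $\gamma=[p(s),p(u)]$ is $N$--Morse and $p[s,u]\subseteq\nb_D(\gamma)$. Let $v=u-L$. Then $p[s,v]$ is a $2Q$--quasi-geodesic and $p[v,u]$ is a $Q$--quasi-geodesic, so
\[
\abs\gamma\le 2Q(v-s)+2Q+QL+Q\le2Q(u-s)+2Q .
\]
Since $p(v)$ is within $D$ of $\gamma$, we also have
\begin{align*}
\abs\gamma&\ge d(p(s),p(v))+d(p(v),p(u))-2D\\
&\ge\Big(\frac{v-s}{2Q}-2Q\Big)+\Big(\frac LQ-Q\Big)-2D\ \ge\ \frac{u-s}{2Q}-2Q .
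\end{align*}
These are the quasi-geodesic inequalities. Finally, any curve $q$ from $p(s)$ to $p(u)$ satisfies $\abs q\ge\abs\gamma\ge L/(2Q)-2Q\ge(C+D)^2$. As $\gamma$ is $(\kappa+C)$--thin, for all $s\le t\le u$ we get
\[
d(p(t),q)\le D+\kappa(\abs q)+C\le\kappa(\abs q)+\sqrt{\abs q}\le\tau(\abs q).
\]
This completes the induction.
\end{proof}

\subsection{Geodesic MLTG implies strongly $\sigma$--compact, via regular languages}\label{sec:regular}

Here we prove (3)$\imp$(6)$\imp$(1). We identify a word $w$ over $A=S\cup S^{-1}$ with the edge path that it labels from the identity. We write $w(i)$ for the vertex reached after $i$ letters, which is the terminal vertex if $i>\abs w$. The language below is that of \cite{CRSZ}, and its regularity is checked by the fellow-traveller argument of \cite[Proposition~4.1]{NS}.

\begin{prop}
If $G$ has the geodesic MLTG property, then (6) holds.
\end{prop}

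\begin{proof}
Given $M$, let $L$ and $M'$ be as in the geodesic MLTG property. Let $W$ be the set of words all of whose subwords of length at most $L+2$ are $M$--Morse geodesics. It is regular, being defined by finitely many forbidden subwords. Let $L_M$ be the set of geodesic words in $W$. It contains all $M$--Morse geodesic words, and its elements are $M'$--Morse. It remains to show that $L_M$ is regular.

Let $D$ be given by Lemma~\ref{lem:stable} for $M'$ and $Q=1$. Let $F$ be the set of words $w$ for which some shorter word $v$ has the same terminal vertex and satisfies $d(w(i),v(i))\le2D+1$ for all $i$. The language $F$ is regular. Indeed, a non-deterministic automaton reading $w$ can guess $v$ letter by letter, remembering only the element $w(i)^{-1}v(i)$ of a finite ball and whether $v$ has ended.

No geodesic word has a prefix in $F$. Conversely, let $w$ be the shortest non-geodesic prefix of a non-geodesic word in $W$. Then $w$ is an element $w'$ of $L_M$ followed by one letter. A geodesic word $v$ with the same terminal vertex as $w$ satisfies $\abs w-2\le\abs v\le\abs w-1$ and lies in $\nb_D(w')$. Since $v$ and $w'$ are geodesics from the identity, $d(w(i),v(i))\le2D$ for $i\le\abs v$. For larger $i$ the distance is at most $1$. So $w\in F$. Therefore $L_M=W\setminus FA^*$, which is regular.
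\end{proof}

The next counting argument is from \cite{HSZ}.

\begin{prop}
If (6) holds, then the Morse boundary of $G$ is strongly $\sigma$--compact.
\end{prop}

\begin{proof}
There are only countably many regular languages over $A$. List as $\Lambda_1,\Lambda_2,\dots$ those that consist of geodesics with a common Morse gauge. By Lemma~\ref{lem:stable}, there is a gauge $M_n$ such that a geodesic is $M_n$--Morse whenever its endpoints are within $1$ of those of an edge path labelled by a word in $\Lambda_n$. Given $M$, choose $n$ with $L_M=\Lambda_n$. Then the condition above applies to all initial segments, of length at least $1$, of an $M$--Morse geodesic ray. So the ray is $M_n$--Morse.
\end{proof}

\subsection{The general IPSC condition}\label{sec:ipsc}

It remains to prove (7)$\imp$(2)$\imp$(1). We first recall the definitions from \cite[Section~3.1]{AZ}, which generalize those of \cite{Zbi}.

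\begin{defn}
A geodesic segment $\gamma$ is \emph{$\ell$--projective} if there are $x,y\in X$ such that $\gamma^+$ is a point of $\gamma$ closest to $x$, $\gamma^-$ is a point of $\gamma$ closest to $y$, and
\[
d(x,y)\le d(x,\gamma^+),\qquad \ell=\abs\gamma+d(\gamma^+,x)+d(x,y)+d(y,\gamma^-).
\]
A geodesic is \emph{$\rho$--intersecting} if, for every $\ell$, its $\ell$--projective subsegments have length at most $\rho(\lceil\ell\rceil)$.
\end{defn}

\begin{defn}\label{def:ipsc}
The \emph{general IPSC condition} fails for $G$ if there are positive integers $n_1,n_2,\dots$ with the following property. For each sublinear $\rho$ there is an integer $K\ge 1$ such that, for all $i\ge K$ and $\ell\ge n_i$, every $\rho$--intersecting $\ell$--projective geodesic has length less than $\ell/i$.
\end{defn}

This is the negation of \cite[Definition~3.5]{AZ}. The next lemma, with Lemma~\ref{lem:thin}, recovers \cite[Lemma~3.4]{AZ} without using the contraction criterion of \cite{ACGH}.

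\begin{lem}\label{lem:proj}
Let $\rho$ be sublinear.
\begin{enumerate}[(a)]
\item A $\rho$--thin $\ell$--projective geodesic has length at most $8\rho(\ell)$. In particular, $\rho$--thin geodesics are $8\rho$--intersecting.
\item A $\rho$--intersecting geodesic is $\rho'$--thin, for the sublinear function $\rho'(t)=\sqrt{3t\,\rho(3t+1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\gamma,x,y$ be as in the definition, let $m$ be the midpoint of $\gamma$, and put $r=\rho(\ell)$. By thinness, some point $v$ of $[\gamma^-,y]\cup[y,x]\cup[x,\gamma^+]$ is within $r$ of $m$. If $v\in[y,x]$, then
\[
d(x,v)+d(v,y)=d(x,y)\le d(x,\gamma)\le d(x,v)+r,
\]
so $d(y,m)\le2r$. In every case, then, a point of $[\gamma^-,y]\cup[x,\gamma^+]$ is within $2r$ of $m$. An endpoint of $\gamma$ is a closest point of $\gamma$ to this point, and so is within $4r$ of $m$. Hence $\abs\gamma\le8r$.

(b) Let $\gamma$ be $\rho$--intersecting, let $s\le t\le u$, and let $q$ be a curve from $\gamma(s)$ to $\gamma(u)$. Suppose $R=d(\gamma(t),q)>0$. Then $2R\le u-s\le\abs q$. Every point of $q$ is within $\abs q$ of $\gamma(t)$, because $q$ and $\gamma[s,u]$ form a loop of length at most $2\abs q$. The segment $\beta=\gamma[t-R/2,t+R/2]$ is at distance at least $R/2$ from $q$.

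Choose points $q^-=x_0,x_1,\dots,x_k=q^+$ on $q$ with $d(x_j,x_{j+1})\le R/2$, where $k=\lceil2\abs q/R\rceil\le3\abs q/R$. Let $y_j$ be a point of $\beta$ closest to $x_j$. Since $y_0=\beta^-$ and $y_k=\beta^+$, some $y_{j+1}$ lies at least $R/k$ further along $\beta$ than $y_j$. The points $x=x_{j+1}$ and $y=x_j$ show that the subsegment of $\beta$ from $y_j$ to $y_{j+1}$ is $\ell$--projective, with $\ell\le R+\abs q+R/2+\abs q\le3\abs q$. Therefore $R^2/(3\abs q)\le R/k\le\rho(3\abs q+1)$, as required.
\end{proof}

\begin{prop}
If there is a universal thinness function $\kappa$, then the general IPSC condition fails. If the general IPSC condition fails, then the Morse boundary of $G$ is strongly $\sigma$--compact.
\end{prop}

\begin{proof}
For the first statement, choose $n_i$ so that $8(\kappa(\ell)+i)<\ell/i$ for all $\ell\ge n_i$. Let $\rho$ be sublinear. By Lemmas~\ref{lem:proj}(b) and~\ref{lem:thin}(b), the $\rho$--intersecting geodesics have a common Morse gauge, so they are all $(\kappa+K)$--thin for some integer $K\ge1$. If one of them is $\ell$--projective with $\ell\ge n_i$ and $i\ge K$, then by Lemma~\ref{lem:proj}(a) its length is at most $8(\kappa(\ell)+K)<\ell/i$.

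For the second statement, let $(n_i)_i$ be as in Definition~\ref{def:ipsc}. For each integer $K\ge 1$, the function $\rho_K(t)=\inf_{i\ge K}(n_i+t/i)$ is sublinear. So the $\rho_K$--intersecting geodesics have a common Morse gauge $M_K$. Let $M$ be any gauge. By Lemmas~\ref{lem:thin}(a) and~\ref{lem:proj}(a), all $M$--Morse geodesics are $\rho$--intersecting for one sublinear $\rho$. Let $K$ be the integer that Definition~\ref{def:ipsc} gives for $\rho$. If $\gamma$ is an $\ell$--projective subsegment of an $M$--Morse geodesic and $i\ge K$, then either $\abs\gamma\le\ell<n_i$ or $\abs\gamma<\ell/i$. Hence $\abs\gamma\le\rho_K(\ell)$. So all $M$--Morse geodesics are $\rho_K$--intersecting, and therefore $M_K$--Morse.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and shows that (7) is equivalent to each of its six conditions.

\end{document}
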